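\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=0.9in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{remark}{Remark}

\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\beps}{\boldsymbol{\varepsilon}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathbb{R}^{d\times d}_{\mathrm{sym}}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Weak solutions in strain-limiting elastodynamics]{Existence and nonexistence of global weak solutions\\ in strain-limiting elastodynamics: a sharp criterion}
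\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly which finite-energy initial data admit a weak solution, with integrable stress, of the purely elastic system $\ddot\bu=\dv\T$, $\beps(\bu)=(1+|\T|^a)^{-1/a}\T$, for every $a>0$ and in every dimension $d\ge2$, with periodic boundary conditions. A solution exists if and only if the initial velocity is tangent, in $L^2$, to the set of displacements that respect the strain limit. In that case there is a global solution whose energy exceeds the initial energy by a prescribed, arbitrarily small, function of time. For $d\le7$ it follows that all finite-energy data admit a solution if and only if $a\le1$. For $a>1$ the energy excess cannot be removed: there are smooth data, of arbitrarily small energy, for which no global weak solution satisfies the energy inequality.
\end{abstract}

\maketitle

\section{Introduction}

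Rajagopal's implicit constitutive theory \cite{Raj} allows for elastic bodies whose linearised strain stays bounded however large the stress becomes. The natural estimates for such strain-limiting bodies control the stress only in $L^1$. Existence of an integrable stress has nevertheless been proved for static problems \cite{BMS,BBMS} and, by Bul\'{\i}\v{c}ek, Patel, \c{S}eng\"ul and S\"uli, for viscoelastic bodies of Kelvin--Voigt type \cite{BPSS1,BPSS2}. The final section of \cite{BPSS1} asks whether weak solutions exist for the unsteady problem without viscosity. We answer this question in the periodic setting of that paper, in the absence of body forces. The answer depends on how fast the strain saturates.

\subsection{The constitutive relation and its stored energy}
Fix $a>0$. Let $|\cdot|$ be the Frobenius norm and $\B$ the open unit ball of $\Sym$. The map
\[
F(\T):=\frac{\T}{(1+|\T|^a)^{1/a}}
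\]
is a bijection from $\Sym$ onto $\B$, with inverse
\[
G(e):=\lambda(|e|)\,e,\qquad \lambda(s):=(1-s^a)^{-1/a}.
\]
Put $\sigma(s):=s\lambda(|s|)$ for $|s|<1$. Then $G$ is the derivative of the stored energy
\[
W(e):=\int_0^{|e|}\sigma(s)\dd s\quad(|e|\le1),\qquad W(e):=\infty\quad(|e|>1),
\]
which is convex and lower semicontinuous. The energy density needed to reach the limiting strain is $W_*:=\int_0^1\sigma$, and
\begin{equation}\label{eq:Wstar}
W_*<\infty\quad\Longleftrightarrow\quad a>1 .
\end{equation}

\subsection{The model problem and the main results}
With $\beps(\bu)$ the symmetric gradient and a dot denoting the time derivative, we study the periodic problem
\begin{equation}\label{eq:P}
\ddot\bu=\dv\T,\qquad \beps(\bu)=F(\T),\qquad \bu(0)=\bu_0,\quad\dot\bu(0)=\bv_0,
\end{equation}
in dimension $d\ge2$, for data of finite energy $E_0$. We prove the following.
\begin{itemize}
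\item \emph{A solvability criterion} (Theorem \ref{thm:main}). A weak solution exists, locally or globally in time, if and only if $\bv_0$ lies in the $L^2$-tangent cone to $\{|\beps(\bu)|\le1\}$ at $\bu_0$. Its energy can then be prescribed to be $E_0+\delta(t)$, for any continuous nondecreasing $\delta$ that vanishes exactly at $t=0$.
\item \emph{A sharp exponent} (Theorem \ref{thm:threshold}). For $d\le7$, every finite-energy datum admits a weak solution if and only if $a\le1$.
\item \emph{Nonexistence for smooth data} (Theorem \ref{thm:non}). For $a>1$ there are smooth data with $\bu_0=\mathbf 0$, real-analytic if $d\ge3$, for which no global weak solution satisfies the energy inequality.
\end{itemize}
By the last result, the existence theory of \cite{BPSS1} has no elastic counterpart with an energy inequality when $a>1$, and in particular for the common choice $a=2$. For $a\le1$ we do not decide whether $\delta\equiv0$ can always be achieved.

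System \eqref{eq:P} is quasilinear and hyperbolic. For elastodynamics without a strain limit, compensated compactness gives large-data weak solutions in one dimension \cite{DiP}, while in several dimensions one usually works with measure-valued solutions \cite{DST}. Convex integration has been applied to one-dimensional elastodynamics \cite{KK,LP}, and has produced nonzero solutions with zero data for a two-dimensional model \cite{MQ}. The closest analogues of our existence result concern the Euler equations. Building on \cite{DLS}, Wiedemann \cite{Wie} obtained weak solutions for all $L^2$ data, and Demmel and Wiedemann \cite{DW} recently obtained solutions satisfying the energy inequality; see also \cite{CZZ}. Theorem \ref{thm:non} shows that the analogue of the latter result is false for \eqref{eq:P} when $a>1$.

Several of our tools have precedents. The stressed fibres in Section \ref{sec:exist} are modelled on concentrated Mikado flows \cite{DS,MS}. Mollification at a time-dependent scale, and the removal of one eigenvalue of the error per step, also occur in \cite{DW}. Tangent cones are the usual language for impacts in finite dimensions \cite{Mor}. Lemma \ref{lem:normal} adapts an estimate for transport densities from \cite{DEP}. Section \ref{sec:non} uses the relative energy method \cite{Daf,DST}, Lax's Riccati equations \cite{Lax}, and Carroll's circularly polarised standing waves \cite{Car}; for circularly polarised waves in implicitly constituted bodies see \cite{RS}.

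Section \ref{sec:form} contains the definitions and auxiliary results. In Section \ref{sec:approx} we construct approximate solutions that attain rough data and whose constitutive error is controlled at every instant. This is the main analytical step, as the initial stress need not be integrable, or even finite. In Section \ref{sec:exist} we remove the error and prove the first two results. The third is proved in Section \ref{sec:non}, and Section \ref{sec:concl} lists open problems.

\section{Weak formulation and auxiliary results}\label{sec:form}

Let $\Omega:=\R^d/\mathbb Z^d$ and $Q:=(0,\infty)\times\Omega$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and a subscript $*$ indicates zero mean. Let $H:=L^2_*(\Omega)^d$, with inner product $(\cdot,\cdot)$. All stresses are symmetric. We use Korn's inequality $\|\bz\|_{W^{1,p}}\le c_p\|\beps(\bz)\|_p$, valid for $\bz$ of zero mean and $1<p<\infty$ (see \cite{BMS}). By this inequality, the convex set
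\[
\K:=\{\bz\in W^{1,2}_*(\Omega)^d:\ |\beps(\bz)|\le1\text{ a.e.}\}
\]
is compact in $H$. Its tangent and normal cones at $\bu_0\in\K$ are
\begin{align*}
\mathcal T(\bu_0)&:=\text{the closure in $H$ of }\{r(\bz-\bu_0):\ r\ge0,\ \bz\in\K\},\\
\mathcal N(\bu_0)&:=\{\bg\in H:\ (\bg,\bz-\bu_0)\le0\text{ for all }\bz\in\K\}.
\end{align*}
They are closed convex cones, polar to each other. The energy
\[
E(\bu,\bv):=\int_\Omega\tfrac12|\bv|^2+W(\beps(\bu))\dd x
\]
is convex and weakly lower semicontinuous on $\K\times H$. A \emph{finite-energy datum} is a pair $(\bu_0,\bv_0)\in\K\times H$ with $E_0:=E(\bu_0,\bv_0)<\infty$. We abbreviate $E[\bu](t):=E(\bu(t),\dot\bu(t))$.

\begin{definition}\label{def:weak}
Let $0<t_*\le\infty$. A pair $(\bu,\T)$ is a \emph{weak solution} of \eqref{eq:P} on $[0,t_*)$ if
\begin{itemize}
\item $\bu(t)=\bu_0+\int_0^t\dot\bu\dd s\in\K$, where $\dot\bu:[0,t_*)\to H$ is weakly continuous;
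\item $\T\in L^1((0,t)\times\Omega;\Sym)$ for all $t<t_*$, and $\beps(\bu)=F(\T)$ a.e.;
\item for all $t<t_*$ and $\bz\in C^\infty(\Omega)^d$,
\begin{equation}\label{eq:weak}
(\dot\bu(t),\bz)+\int_0^t\!\!\int_\Omega\T:\beps(\bz)\dd x\dd s=(\bv_0,\bz).
\end{equation}
\end{itemize}
It is \emph{admissible} if $E[\bu](t)\le E_0$ for a.e.\ $t$, and hence for all $t<t_*$.
\end{definition}

Mollifying in space and using dominated convergence, we find that
\begin{equation}\label{eq:test}
(\dot\bu,\bz)\Big|_{t_1}^{t_2}=\int_{t_1}^{t_2}(\dot\bu,\dot\bz)\dd t-\int_{t_1}^{t_2}\!\!\int_\Omega\T:\beps(\bz)\dd x\dd t
\end{equation}
whenever $\bz\in W^{1,\infty}(t_1,t_2;H)$ has bounded symmetric gradient. Since $\T:F(\T)\ge2^{-1/a}(|\T|-1)$, the choice $\bz=\bu$ gives
\begin{equation}\label{eq:virial}
\int_{t_1}^{t_2}\|\T\|_1\dd t\le C(1+t_2)\Big(1+\sup_{[t_1,t_2]}\|\dot\bu\|_2^2\Big).
\end{equation}

We also need a right inverse of the divergence. Set $\mathcal R\bg:=\beps(\bz)$, where $\bz$ solves $\dv\beps(\bz)=\bg-\int_\Omega\bg$. This is a Fourier multiplier of order $-1$, so it preserves smoothness and is compact on $L^2$.

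\begin{lemma}\label{lem:elem}
\textup{(i)} If $\mu$ is nondecreasing, then
\[
\big(\mu(|e|)e-\mu(|e'|)e'\big):(e-e')\ge\tfrac12\big(\mu(|e|)+\mu(|e'|)\big)|e-e'|^2 .
\]
\textup{(ii)} The maps $F$ and $W\circ F$ are $1$-Lipschitz, and $W(F(\T))=o(|\T|)$ as $|\T|\to\infty$.
\end{lemma}

\begin{proof}
The two sides in (i) differ by $\frac12(\mu(|e|)-\mu(|e'|))(|e|^2-|e'|^2)\ge0$. Taking $\mu=\lambda\ge1$ gives the claim for $F$. The derivative of $W(F(\T))$ with respect to $r=|\T|$ is $r(1+r^a)^{-1-1/a}$, which is at most $1$ and tends to $0$.
\end{proof}

The next lemma is used only to evaluate the criterion when $a\le1$. It is the only source of the restriction $d\le7$.

\begin{lemma}\label{lem:normal}
Let $d\le7$, $\bu_0\in\K$ and $\bg\in\mathcal N(\bu_0)$. Then $\bg=-\dv\bbS$ for some $\bbS\in L^2(\Omega;\Sym)$ that vanishes a.e.\ on $\{|\beps(\bu_0)|<1\}$.
\end{lemma}

\begin{proof}
Let $n\ge d$ and $M\ge2$. The problem
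\[
-\dv(\Lambda\beps)=\bg,\qquad\beps=\beps(\bz),\qquad\Lambda=\min\{M,\ n^{-1}+|\beps|^n\},
\]
has a Lipschitz and strongly monotone nonlinearity. It therefore has a solution, which belongs to $W^{2,2}_*$ by difference quotients. The field $\A:=\Lambda^2\beps$ lies in $W^{1,2}$, and the equation gives
\begin{equation}\label{eq:divA}
\dv\A=-\Lambda(2\bg+\Lambda\dv\beps).
\end{equation}
The identity $\int\sum_k\partial_k\A:\partial_k\beps(\bz)=\int\dv\A\cdot\Delta\bz$ holds for smooth $\bz$, and by density in $W^{2,2}$. Since $\Lambda$ is nondecreasing in $|\beps|$, the integrand on the left is at least $\Lambda^2|\nabla\beps|^2$. Also $\Delta\bz=2\dv\beps-\nabla\tr\beps$, whence
\[
-\dv\beps\cdot\Delta\bz\le\tfrac18|\nabla\tr\beps|^2\le\tfrac d8|\nabla\beps|^2 .
\]
Thus $(1-\frac d8)\|\Lambda\nabla\beps\|_2^2\le C\|\bg\|_2\|\Lambda\nabla\beps\|_2$, and so $\|\Lambda\nabla\beps\|_2\le C(d)\|\bg\|_2$.

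Let $M\to\infty$ with $n$ fixed. The last estimate bounds $\bz$ in $W^{2,2}$. It also bounds $\Lambda\beps$ in $W^{1,2}$, because $|\nabla(\Lambda\beps)|\le(n+1)\Lambda|\nabla\beps|$ and $\int\Lambda|\beps|^2=(\bg,\bz)$. Moreover, $\Lambda\le2+|\Lambda\beps|$. Along a subsequence, therefore, $\bz$ tends to some $\bz_n$ in $W^{1,2}$, while $\Lambda$ and $\Lambda\beps$ converge in $L^2$ to $\Lambda_n:=n^{-1}+|\beps(\bz_n)|^n$ and $\bbS_n:=\Lambda_n\beps(\bz_n)$. By \eqref{eq:divA},
\[
-\dv\bbS_n=\bg,\qquad\dv(\Lambda_n\bbS_n)=\Lambda_n\boldsymbol h_n\quad\text{with }\|\boldsymbol h_n\|_2\le C\|\bg\|_2 .
\]
Testing the first equation with $\bz_n$ gives $\|\beps(\bz_n)\|_{n+2}\le(C\|\bg\|_2)^{1/(n+1)}$. Hence the $\bz_n$ are continuous, and a subsequence converges uniformly to some $\bz_\infty\in\K$. As $\bbS_n\in L^2$, we have $\beps(\bz_n)\in L^{2n+2}$, and $\Lambda_n\bbS_n$ lies in the dual space. We may thus test the second equation with $\bz_n$, by mollification, to obtain
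\[
\|\bbS_n\|_2^2\le C\|\bg\|_2\|\bz_n\|_\infty(2+\|\bbS_n\|_2).
\]
A further subsequence of $(\bbS_n)$ has a weak limit $\bbS$ in $L^2$, with $-\dv\bbS=\bg$. Finally, $|\bbS_n|\le\bbS_n:\beps(\bz_n)+2/n$ pointwise, and so
\[
\int_\Omega|\bbS|\dd x\le(\bg,\bz_\infty)\le(\bg,\bu_0)=\int_\Omega\bbS:\beps(\bu_0)\dd x .
\]
This forces $\bbS=0$ a.e.\ on $\{|\beps(\bu_0)|<1\}$.
\end{proof}

\section{Construction of approximate solutions}\label{sec:approx}

A \emph{gauge} is a continuous nondecreasing function on $[0,\infty)$ that vanishes at $0$ and nowhere else. A \emph{motion} is a smooth pair $(\bu,\T)$ on $Q$ with $\bu(t)\in H$, $|\beps(\bu)|<1$ and $\ddot\bu=\dv\T$. No constitutive relation is imposed on a motion.

\begin{theorem}\label{thm:approx}
Let $(\bu_0,\bv_0)$ be a finite-energy datum with $\bv_0\in\mathcal T(\bu_0)$, and let $\gamma\le1$ be a gauge. There exist a motion $(\tilde\bu,\tilde\T)$ and a smooth function $\tilde m\ge0$ on $Q$ such that $(\tilde\bu,\dot{\tilde\bu})(t)\to(\bu_0,\bv_0)$ in $H\times H$ as $t\to0$ and, with $\tilde\beps:=\beps(\tilde\bu)$, for all $t>0$,
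\begin{gather}
E[\tilde\bu](t)\le E_0+2\gamma(t),\label{eq:appE}\\
\int_\Omega|\tilde\T-G(\tilde\beps)-\tilde m\tilde\beps|+\tilde m(1-|\tilde\beps|^2)\dd x\le\gamma(t).\label{eq:appR}
\end{gather}
\end{theorem}

The extra stress $\tilde m\tilde\beps$ need not be small. It is, however, parallel to the strain, and it is large only where the strain is nearly saturated. In Section \ref{sec:exist} we show that such a stress can be generated with very little energy.

\begin{proof}
We add two terms to the Galerkin approximation of \eqref{eq:P}. The first is a barrier that keeps the strain away from its limit at positive times. The second is a friction that suppresses oscillations.

\emph{Step 1: the regularised system.} Let $c_0\in(0,\frac14]$, and let $\nu\le1$ be a gauge. Both are fixed in Step 2. Put
\[
\beta(t):=c_0\int_0^{\min\{t,1\}}(1-s)\gamma(s/2)\dd s,\qquad\eta:=\beta^2 .
\]
Both $\beta(t)$ and $\|\dot\beta\|_{L^2(0,t)}$ are at most $c_0\gamma(t/2)$. For even $N\ge2d$, let $V_N\subset H$ consist of the trigonometric polynomials of degree at most $N$ in each variable, and let $P_N$ be the orthogonal projection onto $V_N$. For $\bu\in V_N$ with $\|\beps\|_\infty<1$, where $\beps=\beps(\bu)$, set
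\[
w:=(1-|\beps|^2)^{-1},\qquad L:=\log\|w\|_N\ge0 .
\]
By Bernstein's inequality $|\beps|^2$ is $CN$-Lipschitz. Hence $w\ge\frac12\|w\|_\infty$ on a ball of radius $c/(N\|w\|_\infty)$. Since $N\ge2d$, this gives $\|w\|_N\ge c\|w\|_\infty^{1/2}$, that is,
\begin{equation}\label{eq:bern}
\|w\|_\infty\le C(d)\,\mathrm e^{2L}.
\end{equation}
We solve in $V_N$ the ordinary differential equation $\ddot\bu=P_N\dv\T$, where
\[
\T:=G(\beps)+m\beps+\bbS,\qquad m:=2\eta\frac{w^{N+1}}{\|w\|_N^N},\qquad
\bbS:=\nu\,\frac{|\dot\beps|^{N-2}\dot\beps}{(1+\|\dot\beps\|_N^N)^{1-1/N}} .
\]
The initial displacement is $1-1/N$ times the Fej\'er mean of $\bu_0$ in $V_N$, and the initial velocity is $P_N\bv_0$. By Jensen's inequality the initial energy is at most $E_0$. The term $m\beps$ is the variational derivative of $\eta L$ with respect to $\beps$. From the definitions and H\"older's inequality,
\begin{gather}
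\int_\Omega m(1-|\beps|^2)\dd x=2\eta,\qquad2\eta\,\mathrm e^L\le\int_\Omega m\dd x\le2\eta\|w\|_\infty,\label{eq:m}\\
\|\bbS\|_1\le\nu,\qquad\int_\Omega\bbS:\dot\beps\dd x\ge\nu\max\{0,\|\dot\beps\|_N-1\}.\label{eq:S}
\end{gather}
For every fixed $\bz\in V_N$ we have
\begin{equation}\label{eq:galvir}
\frac{\mathrm d}{\mathrm dt}(\dot\bu,\bu-\bz)=\|\dot\bu\|_2^2-\int_\Omega\T:(\beps-\beps(\bz))\dd x .
\end{equation}

\emph{Step 2: uniform bounds.} The modified energy $\mathcal H:=E[\bu]+\eta L$ satisfies
\[
\mathcal H(t)+\int_0^t\!\!\int_\Omega\bbS:\dot\beps\dd x\dd s\le E_0+\int_0^t\dot\eta L\dd s .
\]
Let $M(t):=\max_{[0,t]}\mathcal H$. By \eqref{eq:m} and \eqref{eq:S}, $\int_\Omega\T:\beps\ge2\eta\,\mathrm e^L-3$. Hence \eqref{eq:galvir} with $\bz=\mathbf0$ gives $\int_0^t\eta\,\mathrm e^L\le C(1+M(t))$ for $t\le1$. Since $L\le\mathrm e^{L/2}$ and $\dot\beta=0$ on $[1,\infty)$,
\[
\int_0^t\dot\eta L\dd s\le2\int_0^t\dot\beta\,(\eta\,\mathrm e^L)^{1/2}\dd s\le Cc_0\gamma(t/2)(1+M(t))^{1/2}.
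\]
It follows that $M\le C(d,E_0)$. We can therefore fix $c_0=c_0(d,E_0)$ so that
\begin{equation}\label{eq:H}
\mathcal H(t)+\int_0^t\!\!\int_\Omega\bbS:\dot\beps\dd x\dd s\le E_0+\gamma(t/2).
\end{equation}
In particular $L\le(E_0+1)/\eta$, and by \eqref{eq:bern} the solution is global. By the same bound and \eqref{eq:m}, there are closed balls $\B_t\subset\B$ and a continuous nonincreasing function $K\ge1$ on $(0,\infty)$, all independent of $N$ and $\nu$, such that $G$ is $K(t)$-Lipschitz on $\B_t$ and
\begin{equation}\label{eq:K}
\beps(s,\cdot)\in\B_t,\qquad\int_\Omega1+m(s)\dd x\le K(t)\qquad\text{for }s\ge t/2 .
\end{equation}
We now define $\nu$ by $\nu(0)=0$ and
\[
\nu(2t):=\frac{\gamma(t)^2}{1600\,K(t)^3}.
\]
By \eqref{eq:S} and \eqref{eq:H}, for each compact interval $I\subset(0,\infty)$,
\begin{equation}\label{eq:BV}
\int_I\|\dot\beps\|_N\dd t\le C_I .
\end{equation}

\emph{Step 3: the limit $N\to\infty$.} From now on Galerkin solutions carry the superscript $N$. By \eqref{eq:K}, $\T^N$ is bounded in $L^\infty(I;L^1)$, so each Fourier coefficient of $\dot\bu^N$ is Lipschitz on $I$, uniformly in $N$. Along a subsequence, therefore,
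\begin{itemize}
\item $\bu^N\to\bu$ in $H$, locally uniformly on $[0,\infty)$;
\item $\dot\bu^N(t)\rightharpoonup\dot\bu(t)$ in $H$ for each $t>0$, and $\dot\bu$ is weakly continuous on $(0,\infty)$;
\item $\T^N\to\T$ and $m^N\to m$ weakly-$*$ as Radon measures on $Q$.
\end{itemize}
We have $\bu(0)=\bu_0$, $\ddot\bu=\dv\T$ in distributions on $Q$, and $E[\bu](t)\le E_0+\gamma(t/2)$.

By \eqref{eq:BV} and lower semicontinuity, the variation of $t\mapsto\beps(\bu(t))\in L^p$ over $I$ is at most $C_I$ for every $p<\infty$, and hence for $p=\infty$. This map thus has one-sided limits in $L^\infty$ at every $t>0$. They equal $\beps(\bu(t))$, because $\bu$ is continuous in $H$. Therefore
\begin{equation}\label{eq:cont}
\beps(\bu)\in C((0,\infty);L^\infty).
\end{equation}

\emph{Step 4: the initial velocity.} Let $\bz\in H$ be a trigonometric polynomial with $\|\beps(\bz)\|_\infty<1$. By the convexity of $W$,
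\[
\T^N:(\beps^N-\beps(\bz))\ge-W(\beps(\bz))-m^N(1-|\beps^N|^2)-2|\bbS^N| .
\]
Integrating \eqref{eq:galvir} and letting $N\to\infty$, we obtain
\[
(\dot\bu(t),\bu(t)-\bz)\le(\bv_0,\bu_0-\bz)+C_{\bz}t .
\]
Let $\bv_+$ be a weak accumulation point of $\dot\bu(t)$ as $t\to0$. Then $(\bv_+-\bv_0,\bz-\bu_0)\ge0$, and by density this holds for all $\bz\in\K$. The hypothesis $\bv_0\in\mathcal T(\bu_0)$ now gives $(\bv_+-\bv_0,\bv_0)\ge0$, which means that
\[
\|\bv_+-\bv_0\|_2^2\le\|\bv_+\|_2^2-\|\bv_0\|_2^2 .
\]
The energy bound and the lower semicontinuity of the stored energy give $\limsup_{t\to0}\|\dot\bu(t)\|_2\le\|\bv_0\|_2$. Hence $\bv_+=\bv_0$, and $\dot\bu(t)\to\bv_0$ strongly.

\emph{Step 5: spatial oscillations.} Let $\kappa$ be an even probability density on $\Omega$, supported within distance $\ell$ of the origin. Set
\[
J^N_\kappa(s):=\iint\kappa(y-z)\,(1+m^N(s,y))\,|\beps^N(s,y)-\beps^N(s,z)|^2\dd y\dd z .
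\]
At each time, $\lambda(|\beps^N|)+m^N$ is a nondecreasing function of $|\beps^N|$. We apply Lemma \ref{lem:elem}(i) and then test the Galerkin equation with $\bu^N-\kappa*\bu^N$. This gives
\begin{align*}
J^N_\kappa&\le2\int_\Omega(\T^N-\bbS^N):(\beps^N-\kappa*\beps^N)\dd x\\
&\le4\nu+2(\dot\bu^N,\dot\bu^N-\kappa*\dot\bu^N)-2\frac{\mathrm d}{\mathrm ds}(\dot\bu^N,\bu^N-\kappa*\bu^N).
\end{align*}
By Korn's inequality, the two inner products are bounded in modulus by $C\ell\|\dot\beps^N\|_2$ and $C\ell$, respectively. Let $\rho$ be a standard mollifier in time, of radius $\tau\le t/2$. Integrating by parts in $s$ and using \eqref{eq:BV}, we find that
\begin{equation}\label{eq:J}
\int\rho(t-s)J_\kappa^N(s)\dd s\le4\nu(2t)+C_I\,\ell/\tau\qquad\text{for }t\in I,
\end{equation}
with $C_I$ independent of $N$, $\ell$ and $\tau$.

\emph{Step 6: smoothing.} Let $(\zeta_j)_{j\in\mathbb Z}$ be a smooth partition of unity on $(0,\infty)$ subordinate to the intervals $I_j:=(2^{j-1},2^{j+1})$. Let $\rho_j$ and $\kappa_j$ be standard even mollifiers in time and space, of radii $\tau_j\le2^{j-2}$ and $\ell_j\le2^j$. Denote convolution with $\rho_j\kappa_j$ by a subscript $j$. Define
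\begin{gather*}
\tilde\bu:=\sum_j\zeta_j\bu_j,\qquad\tilde m:=\sum_j\zeta_jm_j,\qquad\tilde\T:=\sum_j\zeta_j\T_j+\A,\\
\A:=\mathcal R\sum_j\big(2\dot\zeta_j(\dot\bu_j-\dot\bu)+\ddot\zeta_j(\bu_j-\bu)\big).
\end{gather*}
The unmollified terms in $\A$ cancel, since $\sum\zeta_j=1$. Hence $(\tilde\bu,\tilde\T)$ is a motion, and $\tilde\beps(t,\cdot)\in\B_t$. Its velocity is $\sum\zeta_j\dot\bu_j+\boldsymbol r$, where $\boldsymbol r:=\sum\dot\zeta_j(\bu_j-\bu)$. Both $\bu$ and $\mathcal R\dot\bu$ are continuous with values in $L^2$. For all sufficiently small radii we therefore have
\[
\|\A(t)\|_2\le\gamma(t)/4,\qquad\|\boldsymbol r(t)\|_2\le\gamma(t)/(E_0+2).
\]
Convexity then gives \eqref{eq:appE}, and Step 4 gives the attainment of the data.

To prove \eqref{eq:appR}, put
\[
D(t):=\limsup_{N\to\infty}\sum_j\zeta_j(t)\iiint\rho_j(t-s)\kappa_j(x-y)(1+m^N(s,y))\,|\beps^N(s,y)-\tilde\beps(t,x)|\dd s\dd y\dd x .
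\]
Let $\omega(t)$ be the oscillation of $\beps(\bu)$, in the $L^\infty$ norm, over the times $s$ with $|s-t|\le\max\{\tau_k:t\in I_k\}$. The fields $\kappa_k*\beps^N$ converge locally uniformly as $N\to\infty$. For such $s$, therefore,
\[
|\beps^N(s,y)-\tilde\beps(t,x)|\le\omega(t)+o(1)+\sum_k\zeta_k(t)\int\kappa_k(x-z)|\beps^N(s,y)-\beps^N(s,z)|\dd z .
\]
We integrate in $x$, and use the Cauchy--Schwarz inequality, \eqref{eq:K}, and \eqref{eq:J} with $\kappa=\kappa_j*\kappa_k$. The result is
\[
D(t)\le K(t)\omega(t)+K(t)^{1/2}\max_{j,k:\ t\in I_j\cap I_k}\Big(4\nu(2t)+C_j\frac{\ell_j+\ell_k}{\tau_j}\Big)^{1/2}.
\]
Here $(4K(t)\nu(2t))^{1/2}=\gamma(t)/(20K(t))$. First choose the $\tau_j$ small, using \eqref{eq:cont}, and then the $\ell_j$. Each radius is subject to finitely many conditions, so we can arrange that $D\le\gamma/(10K)$ on $(0,\infty)$.

The mollifications of $\T^N$ and $m^N$ converge pointwise. Fatou's lemma, the Lipschitz bound for $G$ on $\B_t$, \eqref{eq:m} and \eqref{eq:S} now yield
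\begin{align*}
\int_\Omega|\tilde\T-G(\tilde\beps)-\tilde m\tilde\beps|\dd x&\le K(t)D(t)+\nu(2t)+\|\A(t)\|_1\le\gamma(t)/2,\\
\int_\Omega\tilde m(1-|\tilde\beps|^2)\dd x&\le2\eta(2t)+2D(t)\le\gamma(t)/2 .\qedhere
\end{align*}
\end{proof}

\section{Solvability of the elastic problem}\label{sec:exist}

\begin{theorem}\label{thm:main}
Let $d\ge2$ and $a>0$, and let $(\bu_0,\bv_0)$ be a finite-energy datum. The following are equivalent.
\begin{enumerate}
\item[(i)] Problem \eqref{eq:P} has a weak solution on $[0,t_*)$ for some $t_*>0$.
\item[(ii)] $\bv_0\in\mathcal T(\bu_0)$.
\item[(iii)] For every gauge $\delta$, problem \eqref{eq:P} has a weak solution on $[0,\infty)$ such that $\bu\in C^1([0,\infty);H)$, $\T\in C((0,\infty);L^1)$ and
\[
E[\bu](t)=E_0+\delta(t)\qquad\text{for all }t\ge0 .
\]
\end{enumerate}
\end{theorem}

We shall correct the motion from Theorem \ref{thm:approx} by adding rapidly oscillating travelling waves. A \emph{wave} consists of a vector $\bc\in\R^d$ and smooth maps $\Phi:\R^d\to\R^d$ and $\Sigma:\R^d\to\Sym$, periodic with respect to a common lattice, such that
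\[
(\bc\cdot\nabla)^2\Phi=\dv\Sigma,\qquad\langle\Sigma\rangle=0 .
\]
Here $\langle\cdot\rangle$ is the mean over a period. The velocity of the wave is $V:=(\bc\cdot\nabla)\Phi$, and $\langle V\rangle=0$. We speak of a \emph{wave at} $e\in\B$ if $e+\beps(\Phi)\in\B$ everywhere.

The first lemma generates a stress parallel to a nearly saturated strain at a small cost.

\begin{lemma}\label{lem:cheap}
For $e\in\B$, $m\ge0$ and $\epsilon>0$ there is a wave at $e$ such that, with $e':=e+\beps(\Phi)$,
\[
\big\langle|G(e)+me+\Sigma-G(e')|+|V|^2+|W(e')-W(e)|\big\rangle<2\sqrt d\,m(1-|e|^2)+\epsilon .
\]
\end{lemma}

\begin{proof}
If $|e|\le\frac12$ or $m=0$, the zero wave will do. Otherwise, let $s$ be an eigenvalue of $e$ of largest modulus, $\xi$ a unit eigenvector for $s$, and $P:=\xi\otimes\xi$. Since $G$ is odd and $W$ is even, we may assume that $s>0$. Then $s\ge1/(2\sqrt d)$. Define $h_*>0$ by $|e+h_*P|=1$. From $2sh_*+h_*^2=1-|e|^2$ we get $h_*\le\sqrt d\,(1-|e|^2)$.

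For $h_+<h_*$ close to $h_*$, put $\mu:=m/\lambda(|e+h_+P|)$ and $h_-:=-\mu h_+/(1-\mu)$. Let $h$ be a $1$-periodic step function that takes the values $h_+$ and $h_-$ in the proportions $\mu$ and $1-\mu$. It has zero mean, and so it has a periodic primitive $\hat h$. Set
\[
G_\pm:=G(e+h_\pm P),\qquad A:=\frac{G_+-G_-}{h_+-h_-},\qquad\bar G:=\mu G_++(1-\mu)G_- .
\]
Since $\xi$ is an eigenvector of $G_\pm$ and $G$ is strictly monotone, $A\xi=\omega^2\xi$ for some $\omega>0$. Consequently
\[
\Phi:=\hat h(\xi\cdot y)\,\xi,\qquad\Sigma:=h(\xi\cdot y)A,\qquad\bc:=\omega\xi
\]
have all the properties of a wave at $e$ except smoothness. They also satisfy $G(e')=\bar G+\Sigma$.

Let $h_+\to h_*$. Then $\mu\to0$, $h_-\to0$ and $\bar G\to G(e)+m(e+h_*P)$. The first term in the assertion therefore tends to $mh_*$. For the second,
\[
\langle|V|^2\rangle=\omega^2\langle h^2\rangle=\langle h\,G(e'):P\rangle\to mh_*(s+h_*)\le mh_* .
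\]
The third tends to $0$ by Lemma \ref{lem:elem}(ii). It remains to fix $h_+$ and to mollify $h$ at a small scale, which keeps its values in $[h_-,h_+]$.
\end{proof}

The second lemma removes a fixed proportion of an arbitrary error by concentrating it on thin fibres. Let $q:=(1-1/d)^{1/2}$.

\begin{lemma}\label{lem:fibre}
For $e\in\B$, $R\in\Sym$, $k>|R|$ and $\epsilon>0$ there is a wave at $e$ such that, with $e':=e+\beps(\Phi)$,
\begin{gather*}
\langle|G(e)+R+\Sigma-G(e')|\rangle<q|R|+\epsilon,\qquad\langle|\Sigma|\rangle<4k+\epsilon,\\
|\langle|V|^2\rangle-2k|<\epsilon,\qquad\langle|W(e')-W(e)|\rangle<\epsilon .
\end{gather*}
\end{lemma}

\begin{proof}
Let $r$ be an eigenvalue of $R$ of largest modulus, $\xi$ a unit eigenvector for $r$, and $P:=\xi\otimes\xi$. Then $|R-rP|\le q|R|$. We use orthonormal coordinates $y=(y_1,y')$ in which $\xi$ is the first basis vector, and put $s:=e_{11}\in(-1,1)$.

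We first make the strain uniaxial in the tube $\{|y'|<1\}$. The $(1,1)$ entry of $sP-e$ vanishes, so there is a linear map $A:\R^{d-1}\to\R^d$ with $\beps(Ay')=sP-e$. Take $\chi\in C_c^\infty(\R^{d-1};[0,1])$, equal to $1$ on the unit ball, and set $\Phi_0:=\chi(y')Ay'$. Then
\[
e+\beps(\Phi_0)=(1-\chi)e+\chi sP+O(|y'||\nabla\chi|).
\]
A logarithmic cut-off makes $|y'||\nabla\chi|$ as small as we wish, so we can fix $\chi$ with $|e+\beps(\Phi_0)|\le\frac12(1+|e|)$. Extend $\Phi_0$, and the indicator function $\psi(y')$ of the unit ball, periodically in $y'$ with a large period. Then $\vartheta:=\langle\psi\rangle$ is small, and the support of $\Phi_0$ has volume fraction $O(\vartheta)$.

Next we send a wave along the tubes. Define $p_\pm$ by $p_+-p_-=r$ and $p_++p_-=2k+rs$. Since $k>|r|$,
\[
p_\pm>0,\qquad p_++p_-<3k,\qquad p_+(1-s)+p_-(1+s)=2k .
\]
Define $s_\pm$ and $\mu_\pm$ by
\[
\sigma(s_\pm)=\pm\frac{2p_\pm}{\vartheta(1\pm s)},\qquad\mu_++\mu_-=1,\qquad\mu_+s_++\mu_-s_-=s .
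\]
As $\vartheta\to0$ we have $s_\pm\to\pm1$ and $\mu_\pm\to\frac12(1\pm s)$, and hence $\vartheta\mu_\pm\sigma(s_\pm)\to\pm p_\pm$. Let $h(y_1)$ be a $1$-periodic step function with values $s_\pm-s$ in the proportions $\mu_\pm$. It has zero mean. Moreover, $\sigma(s+h)=\bar\sigma+\omega^2h$, where
\[
\bar\sigma:=\mu_+\sigma(s_+)+\mu_-\sigma(s_-),\qquad\omega^2:=\frac{\sigma(s_+)-\sigma(s_-)}{s_+-s_-}>0 .
\]
Consider the discontinuous fields
\begin{equation}\label{eq:ideal}
e'=e+\beps(\Phi_0)+\psi hP,\qquad V=\omega\psi h\,\xi,\qquad\Sigma=\big(\bar\sigma(\psi-\langle\psi\rangle)+\omega^2\psi h\big)P .
\end{equation}
In the tubes $e'=(s+h)P$, and therefore
\[
G(e)+R+\Sigma-G(e')=R-\vartheta\bar\sigma P+\big[G(e)-(1-\psi)G(e+\beps(\Phi_0))\big].
\]
The bracket is bounded independently of $\vartheta$ and vanishes outside a set of volume fraction $O(\vartheta)$. As $\vartheta\to0$ we have $\vartheta\bar\sigma\to r$ and
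\begin{gather*}
\langle|V|^2\rangle=\vartheta\langle h\,\sigma(s+h)\rangle\to p_+(1-s)+p_-(1+s)=2k,\\
\langle|\Sigma|\rangle\le\vartheta\langle|\sigma(s+h)|\rangle+\vartheta|\bar\sigma|\to p_++p_-+|r|<4k .
\end{gather*}
Also $\vartheta W(s_\pm P)\to0$ by Lemma \ref{lem:elem}(ii). We fix $\vartheta$ so that the fields \eqref{eq:ideal} satisfy all four inequalities.

The inequalities persist if we replace $h$ by a fine mollification, and $\psi$ by a smooth approximation with values in $[0,1]$ that is supported in the tubes. After doing so, let $\hat h$ be a periodic primitive of $h$. For an integer $n\ge1$, set
\[
\Phi:=\Phi_0+n^{-1}\psi(y')\hat h(ny_1)\xi,\quad\Sigma:=\big(\bar\sigma(\psi-\langle\psi\rangle)+\omega^2\psi\,h(ny_1)\big)P,\quad\bc:=\omega\xi .
\]
This is a wave. Its fields are those in \eqref{eq:ideal}, with $y_1$ replaced by $ny_1$, up to a uniform error $O(1/n)$ in $e'$. Taking $n$ large completes the proof.
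\end{proof}

The third lemma inserts waves into a motion, with estimates at every time. For a motion we write $Z:=(\dot\bu,\beps(\bu),\T)$, and for a wave $Y:=(V,\beps(\Phi),\Sigma)$.

\begin{lemma}\label{lem:insert}
Let $(\bu,\T)$ be a motion. Let $g_1,\dots,g_J$ be continuous real functions on $Q\times\R^d\times\B\times\Sym$ that are $1$-Lipschitz in the last variable. Suppose that, for each $p\in Q$ and $\epsilon'>0$, there is a wave at $\beps(\bu)(p)$ with $\langle g_i(p,Z(p)+Y)\rangle<\epsilon'$ for all $i$. Then, for each positive continuous function $\epsilon$ on $(0,\infty)$, there is a motion $(\bu',\T')$ with
\[
\|\bu'(t)-\bu(t)\|_2\le\epsilon(t),\qquad\int_\Omega g_i(t,x,Z'(t,x))\dd x\le\epsilon(t)\qquad\text{for all $i$ and $t>0$}.
\]
\end{lemma}

\begin{proof}
By continuity, each point $(t_0,x_0)\in Q$ is the centre of a space-time ball, of radius less than $\min\{\frac14,\frac{t_0}2\}$, with the following property. A single wave is a wave at $\beps(\bu)(p)$, and satisfies $\langle g_i(p,Z(p)+Y)\rangle<\epsilon(t)/3$, for all $p=(t,x)$ in the closed ball. Cover each set $[2^j,2^{j+1}]\times\Omega$ by finitely many such balls centred in it. This gives a locally finite cover $(B_n)_{n\ge1}$ of $Q$, with waves $(\bc_n,\Phi_n,\Sigma_n)$.

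The open sets $O_n:=B_n\setminus\bigcup_{l<n}\overline{B_l}$ are disjoint, and for each $t$ their slices $O_n(t)$ cover $\Omega$ up to a null set. The boundary of $O_n$ lies in finitely many spheres, and the time slices of a thin neighbourhood of a sphere have uniformly small measure. We can therefore choose $\chi_n\in C_c^\infty(O_n;[0,1])$, equal to $1$ on so large a part of each $O_n(t)$ that
\begin{equation}\label{eq:avg}
\sum_n\int_{O_n(t)}\langle g_i(t,x,Z+\chi_nY_n)\rangle\dd x\le\tfrac23\epsilon(t)\qquad\text{for all }t>0 .
\end{equation}
Here we used the convexity of $\B$. It ensures that $\beps(\bu)+\chi_n\beps(\Phi_n)$ stays, on $\overline{B_n}$, in a compact subset of $\B$ that does not depend on $\chi_n$.

With $y:=N_n(x+t\bc_n)$, define
\[
\phi_n:=N_n^{-1}\chi_n\Phi_n(y),\qquad f_n:=2\dot\chi_nV_n(y)-\Sigma_n(y)\nabla\chi_n+N_n^{-1}\ddot\chi_n\Phi_n(y).
\]
Then $\ddot\phi_n=\dv(\chi_n\Sigma_n(y))+f_n$. For large $N_n$, the pair
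\[
\bu':=\bu+\sum_n\Big(\phi_n-\int_\Omega\phi_n\dd x\Big),\qquad\T':=\T+\sum_n\big(\chi_n\Sigma_n(y)+\mathcal Rf_n\big)
\]
is thus a motion. Let $N_n\to\infty$. Since $V_n$ and $\Sigma_n$ have zero mean, $f_n(t)\rightharpoonup0$ in $L^2$ and $\int_\Omega\dot\phi_n\to0$, uniformly in $t$. By compactness, $\|\mathcal Rf_n(t)\|_2\to0$ uniformly in $t$.

Only finitely many $n$ contribute on an interval $[2^j,2^{j+1}]$. As the corresponding $N_n$ tend to infinity, periodic averaging shows that $\int_\Omega g_i(t,x,Z')\dd x$ converges to the left-hand side of \eqref{eq:avg}, uniformly on that interval. Also $\bu'\to\bu$ uniformly there. Each $B_n$ meets finitely many of these intervals, so the $N_n$ can be chosen large enough for all $j$ at once.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (iii) implies (i). If (i) holds, then $(\bu(t)-\bu_0)/t$ belongs to $\mathcal T(\bu_0)$ and converges weakly to $\bv_0$ as $t\to0$. The cone is weakly closed, so (ii) follows.

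Assume (ii), and let $\delta$ be a gauge. Put $\theta:=\frac12(1-q)$. We construct motions $(\bu^{(n)},\T^{(n)})$, $n\ge0$, whose errors and energy gaps
\[
R_n:=\T^{(n)}-G(\beps(\bu^{(n)})),\qquad\Delta_n:=E_0+\delta-E[\bu^{(n)}]
\]
satisfy
\begin{equation}\label{eq:ind}
\|R_n(t)\|_1<\theta\Delta_n(t)\qquad\text{for all }t>0 .
\end{equation}

\emph{The first motion.} Apply Theorem \ref{thm:approx} with $\gamma:=c\min\{\delta,1\}^2$, where $c\in(0,1)$. By Lemma \ref{lem:cheap}, we may apply Lemma \ref{lem:insert} to $(\tilde\bu,\tilde\T)$, with $\epsilon=\gamma$ and the single function
\begin{align*}
g(p,v,e,\bbS):={}&|\bbS-G(e)|+|v-\dot{\tilde\bu}|^2+|W(e)-W(\tilde\beps)|\\
&-|\tilde\T-G(\tilde\beps)-\tilde m\tilde\beps|-2\sqrt d\,\tilde m(1-|\tilde\beps|^2),
\end{align*}
where the given fields are evaluated at $p$. By \eqref{eq:appE} and \eqref{eq:appR}, the resulting motion satisfies
\[
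\|\bu^{(0)}-\tilde\bu\|_2+\|\dot\bu^{(0)}-\dot{\tilde\bu}\|_2^2+\|R_0\|_1\le C\gamma,\qquad E[\bu^{(0)}]\le E_0+C\gamma^{1/2},
\]
with $C=C(d,E_0)$. For small $c$ we get $\Delta_0\ge\delta/2$, and \eqref{eq:ind} holds for $n=0$. The data are still attained strongly. By the lower semicontinuity of $E$, it follows that $\Delta_0(t)\to0$ as $t\to0$.

\emph{The iteration.} Given the $n$th motion, set
\[
k(t,x):=|R_n(t,x)|+\theta\Delta_n(t)-\|R_n(t)\|_1 .
\]
Then $k$ is continuous, $k>|R_n|$ and $\int_\Omega k=\theta\Delta_n$. By Lemma \ref{lem:fibre}, we may apply Lemma \ref{lem:insert} with $\epsilon=\frac12\theta^2\Delta_n$ and the four functions
\begin{gather*}
|\bbS-G(e)|-q|R_n|,\qquad|v-\dot\bu^{(n)}|^2+|\bbS-\T^{(n)}|-6k,\\
\pm\Big(\tfrac12|v|^2+W(e)-\tfrac12|\dot\bu^{(n)}|^2-W(\beps(\bu^{(n)}))-k\Big).
\end{gather*}
The new motion satisfies
\[
|\Delta_{n+1}-(1-\theta)\Delta_n|\le\tfrac12\theta^2\Delta_n,\qquad
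\|R_{n+1}\|_1\le\theta(q+\tfrac12\theta)\Delta_n .
\]
Since $q+\frac12\theta=1-\frac32\theta<1-\theta-\frac12\theta^2$, inequality \eqref{eq:ind} holds for $n+1$. Furthermore,
\begin{gather*}
0<\Delta_{n+1}\le(1-\tfrac12\theta)\Delta_n,\\
\|\bu^{(n+1)}-\bu^{(n)}\|_2+\|\dot\bu^{(n+1)}-\dot\bu^{(n)}\|_2^2+\|\T^{(n+1)}-\T^{(n)}\|_1\le C\Delta_n .
\end{gather*}

\emph{The limit.} Locally uniformly on $(0,\infty)$, we have $(\bu^{(n)},\dot\bu^{(n)})\to(\bu,\dot\bu)$ in $H\times H$, and $\T^{(n)}\to\T$ and $R_n\to0$ in $L^1$. Now $\beps(\bu^{(n)})=F(\T^{(n)}-R_n)$. Lemma \ref{lem:elem}(ii) therefore gives $\beps(\bu)=F(\T)$ and $E[\bu]=\lim E[\bu^{(n)}]=E_0+\delta$. The linear equation $\ddot\bu=\dv\T$ passes to the limit in $Q$.

Summing the increments, we obtain $\|\bu-\bu^{(0)}\|_2+\|\dot\bu-\dot\bu^{(0)}\|_2^2\le C\Delta_0$. Hence $\bu\in C^1([0,\infty);H)$, with the required initial values. Finally, we let $t_1\to0$ in \eqref{eq:virial}. This shows that $\T$ is integrable up to $t=0$, and \eqref{eq:weak} follows.
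\end{proof}

Condition (ii) always holds if $\|\beps(\bu_0)\|_\infty<1$, since $\mathcal T(\bu_0)$ then contains all smooth elements of $H$. For general data the exponent decides.

\begin{theorem}\label{thm:threshold}
\textup{(i)} Let $0<a\le1$ and $2\le d\le7$. Then statement \textup{(iii)} of Theorem \ref{thm:main} holds for every finite-energy datum. Moreover, every weak solution with bounded energy on a finite interval $[0,t_*)$ extends to a weak solution on $[0,\infty)$.

\textup{(ii)} Let $a>1$ and $d\ge2$. For every $\bv_0\in H\setminus\{\mathbf0\}$ there is a $\bu_0$ such that $(\bu_0,\bv_0)$ has finite energy and \eqref{eq:P} has no weak solution on any interval.
\end{theorem}

\begin{proof}
(i) By \eqref{eq:Wstar}, finite energy implies that $|\beps(\bu_0)|<1$ a.e. Lemma \ref{lem:normal} gives $\mathcal N(\bu_0)=\{\mathbf0\}$, and so $\mathcal T(\bu_0)=H$. Consider next a solution with bounded energy on $[0,t_*)$. By \eqref{eq:virial} its stress is integrable up to $t_*$. By \eqref{eq:weak}, $(\bu,\dot\bu)(t)$ then has a weak limit as $t\to t_*$. This limit has finite energy, and we restart from it.

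(ii) Let $\bu_0$ maximise $(\bv_0,\cdot)$ on the compact set $\K$. The energy is finite because $W_*<\infty$. We have $\bv_0\in\mathcal N(\bu_0)$ and $(\bv_0,\bv_0)>0$, so $\bv_0\notin\mathcal T(\bu_0)$.
\end{proof}

\begin{remark}
When the criterion fails, a single impulse restores solvability. Decompose $\bv_0=\bv_0^++\bg$ orthogonally, with $\bv_0^+\in\mathcal T(\bu_0)$ and $\bg\in\mathcal N(\bu_0)\setminus\{\mathbf0\}$. Theorem \ref{thm:main} gives a global solution with data $(\bu_0,\bv_0^+)$ whose energy stays below $E_0$. For $d\le7$, Lemma \ref{lem:normal} shows that the jump in velocity is produced by a stress which is a Dirac mass in time, carried by the locked set $\{|\beps(\bu_0)|=1\}$.\quad$\diamond$
\end{remark}

\section{Nonexistence of admissible solutions for smooth data}\label{sec:non}

We now show that, for $a>1$, smooth solutions reach in finite time the states excluded by Theorem \ref{thm:main}. A solution is \emph{classical} if $\bu$ is $C^2$ and $|\beps(\bu)|<1$ everywhere. The speed of longitudinal waves is
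\[
c(s):=\sigma'(s)^{1/2}=(1-|s|^a)^{-\frac{a+1}{2a}},
\]
and $\Theta:=\int_0^1c(s)\dd s$ is finite when $a>1$.

\begin{theorem}\label{thm:non}
Let $a>1$ and $\bu_0=\mathbf0$, and let $\bv_0$ be of either of the following forms.
\begin{enumerate}
\item[(a)] $d\ge3$ and $\bv_0=b\bw$, where $\bw:=\frac1{\sqrt2\pi}(\cos2\pi x_3,\sin2\pi x_3,0,\dots,0)$ and $b>2\pi W_*^{1/2}$.
\item[(b)] $d\ge2$ and $\bv_0=(v_0(x_1),0,\dots,0)$, where $v_0$ is smooth and periodic with zero mean and, for some $b>0$, we have $|v_0'|\le b$ everywhere and $v_0'=b$ on an interval of length greater than $2\Theta/b$.
\end{enumerate}
Then \eqref{eq:P} has a classical solution on a finite interval $[0,t_*)$ that cannot be extended beyond $t_*$ as a weak solution. There is no admissible weak solution on $[0,t')$ for any $t'>t_*$.
\end{theorem}

Data of type (b) can have arbitrarily small energy. Take an odd $\varphi\in C_c^\infty(\R)$ with $|\varphi'|\le1$ and $\varphi(x)=x$ for $|x|\le2\Theta$. For large $b$, put $v_0(x)=\varphi(bx)$ on $[-\frac12,\frac12]$. The energy is then $O(1/b)$.

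We need a weak--strong uniqueness principle. The usual relative energy argument does not close, since the stored energy does not control the stress. We supplement it by testing with the difference of the displacements.

\begin{lemma}\label{lem:ws}
Let $a\ge1$. An admissible weak solution $(\bu,\T)$ and a classical solution $(\bar\bu,\bar\T)$ with the same data coincide as long as both exist.
\end{lemma}

\begin{proof}
We work on a compact time interval. There $\bar\beps:=\beps(\bar\bu)$ satisfies $|\bar\beps|\le1-2\varrho$ for some $\varrho>0$. Put $\bz:=\bu-\bar\bu$. The classical solution conserves energy, so convexity and admissibility give
\[
\tfrac12\|\dot\bz\|_2^2\le E[\bu]-E[\bar\bu]-(\dot\bz,\dot{\bar\bu})-\int_\Omega\bar\T:\beps(\bz)\dd x
\le-(\dot\bz,\dot{\bar\bu})-\int_\Omega\bar\T:\beps(\bz)\dd x .
\]
By \eqref{eq:test}, and since $\bar\T$ is $C^1$,
\begin{align*}
\frac{\mathrm d}{\mathrm dt}(\dot\bz,\dot{\bar\bu})&=(\dot\bz,\dv\bar\T)-\int_\Omega(\T-\bar\T):\dot{\bar\beps}\dd x,\\
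\frac{\mathrm d}{\mathrm dt}\int_\Omega\bar\T:\beps(\bz)\dd x&=-(\dot\bz,\dv\bar\T)+\int_\Omega\dot{\bar\beps}:DG(\bar\beps)\beps(\bz)\dd x .
\end{align*}
Therefore
\[
\|\dot\bz(t)\|_2^2\le C\int_0^t\!\!\int_\Omega|\T-\bar\T-DG(\bar\beps)\beps(\bz)|\dd x\dd s .
\]
We claim that the integrand is at most $C\lambda(|\beps(\bu)|)|\beps(\bz)|^2$. Where $|\beps(\bu)|\le1-\varrho$, this is Taylor's theorem, since $DG$ is locally Lipschitz in $\B$ for $a\ge1$. Elsewhere $|\beps(\bz)|\ge\varrho$, and the integrand is at most $\lambda(|\beps(\bu)|)+C$. This proves the claim. Lemma \ref{lem:elem}(i), followed by \eqref{eq:test} for both solutions, now gives
\[
\|\dot\bz(t)\|_2^2\le C\int_0^t\!\!\int_\Omega(\T-\bar\T):\beps(\bz)\dd x\dd s
=C\Big(\int_0^t\|\dot\bz\|_2^2\dd s-(\dot\bz(t),\bz(t))\Big).
\]
Since $\|\bz(t)\|_2^2\le t\int_0^t\|\dot\bz\|_2^2$, the inequalities of Young and Gr\"onwall give $\bz=\mathbf0$.
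\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:non}]
In each case we find a classical solution $\bar\bu$ on some $[0,t_*)$, and a smooth symmetric field $\A(x)$ with $\|\A\|_1=1$, such that $\bar h(t):=\int_\Omega\A:\beps(\bar\bu(t))\dd x$ satisfies
\begin{equation}\label{eq:hit}
\lim_{t\to t_*}\bar h(t)=1,\qquad\lim_{t\to t_*}\dot{\bar h}(t)>0 .
\end{equation}
This suffices. Indeed, for any weak solution the function
\[
h(t):=\int_\Omega\A:\beps(\bu(t))\dd x=-(\dv\A,\bu(t))
\]
is $C^1$ and at most $1$. If the solution exists beyond $t_*$, then \eqref{eq:hit} shows that it cannot agree with $\bar\bu$ on $[0,t_*)$. By Lemma \ref{lem:ws}, an admissible solution would have to do so.

(a) We have $|\beps(\bw)|\equiv1$ and $\dv\beps(\bw)=-2\pi^2\bw$. Hence $\bar\bu=\rho(t)\bw$ is a classical solution as long as $|\rho|<1$, provided that
\[
\ddot\rho=-2\pi^2\sigma(\rho),\qquad\rho(0)=0,\quad\dot\rho(0)=b .
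\]
For this equation,
\[
\dot\rho^2=b^2-4\pi^2\int_0^\rho\sigma\ge b^2-4\pi^2W_*>0 .
\]
Thus $\rho$ reaches $1$ in finite time with positive speed, and \eqref{eq:hit} holds with $\A=\beps(\bw)$.

(b) We seek $\bar\bu=(U(t,x),0,\dots,0)$ with $x=x_1$. The functions $s=U_x$ and $v=U_t$ must solve
\[
s_t=v_x,\qquad v_t=c(s)^2s_x,\qquad s(0)=0,\quad v(0)=v_0 .
\]
This system is strictly hyperbolic, and $c\in C^1(-1,1)$. We use the classical theory of such systems \cite[Chapter 1]{LY}. A $C^1$ solution exists locally and is unique in domains of determinacy. It continues as long as its $C^1$ norm is bounded and $s$ stays in a compact subset of $(-1,1)$.

The Riemann invariants $v\pm\int_0^sc$ are constant along the vector fields $\partial_t\mp c\,\partial_x$. Differentiating them in $x$, one finds as in \cite{Lax} that $y_\pm:=c^{1/2}(v_x\pm cs_x)$ satisfy, along characteristics,
\[
(\partial_t\mp c\,\partial_x)y_\pm=\Gamma(s)\,y_\pm^2,\qquad\Gamma:=\frac{c'}{2c^{3/2}} .
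\]
Also $\partial_t\Psi(s)=\frac12(y_++y_-)$, where $\Psi(s):=\int_0^sc^{1/2}$. The function $\Gamma$ is odd. It is increasing, because for $0\le s<1$
\[
\Gamma(s)=\tfrac{a+1}4\,s^{a-1}(1-s^a)^{\frac{a+1}{4a}-1}.
\]

Fix $b_1>b$ and put $Y_1(t):=b_1c(b_1t)^{1/2}$ for $t<1/b_1$. Then $Y_1=\frac{\mathrm d}{\mathrm dt}\Psi(b_1t)$ and $\dot Y_1=\Gamma(b_1t)Y_1^2$. Let $Y_0$ solve the same differential equation with $Y_0(0)=b$, so that $Y_0<Y_1$. Initially $|y_\pm|\le b$. As long as $|y_\pm|\le Y_1$, we have $|\Psi(s)|\le\Psi(b_1t)$, that is, $|s|\le b_1t$. Then $|\Gamma(s)|\le\Gamma(b_1t)$, and comparison along characteristics gives the strictly better bound $|y_\pm|\le Y_0$. These bounds therefore persist, and the solution exists on $[0,1/b_1)$. Letting $b_1\to b$, we obtain a classical solution on $[0,t_*)$, where $t_*:=1/b$, with $|s|\le bt$.

Up to time $t_*$, characteristics travel a distance of at most $\int_0^{t_*}c(bt)\dd t=\Theta/b$. On the interval where $v_0'=b$, the data agree with those of the exact solution $s=bt$, $v=bx+\mathrm{const}$. That interval is longer than $2\Theta/b$. By local uniqueness, $s=bt$ on $[0,t_*)\times J$ for some nonempty open interval $J$. Let $\A$ have the single nonzero entry $\A_{11}=\psi(x_1)$, where $\psi\in C_c^\infty(J)$ is nonnegative with integral $1$. Then $\bar h(t)=bt$, which gives \eqref{eq:hit}.
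\end{proof}

\begin{remark}
The data in Theorem \ref{thm:non} satisfy the criterion of Theorem \ref{thm:main}. They therefore admit global solutions of energy $E_0+\delta(t)$ for every gauge $\delta$, but none of energy at most $E_0$. The energy statement in Theorem \ref{thm:main} is thus optimal for $a>1$. Moreover, the energy inequality is preserved under weak limits. For these data, no approximation that obeys it, whether viscous or numerical, can converge to a global weak solution of \eqref{eq:P}.\quad$\diamond$
\end{remark}

\section{Concluding remarks and open problems}\label{sec:concl}

The only obstruction to weak solvability of the periodic elastic problem is an initial velocity that drives the body through its strain limit. For $a\le1$ and $d\le7$, finite energy rules this out. For $a>1$, the obstruction develops from smooth data, and a global theory with an energy inequality must go beyond the weak solutions of Definition \ref{def:weak}, for instance by admitting impulsive stresses.

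The main remaining question is whether, for $a\le1$, every finite-energy datum admits an admissible solution. Our construction needs a positive, although arbitrarily small, energy excess. We make no claim that the solutions it produces satisfy a local energy inequality or arise as vanishing viscosity limits. We also do not know whether the restriction $d\le7$ in Theorem \ref{thm:threshold}(i) is necessary. Finally, Section \ref{sec:approx} and Lemma \ref{lem:normal} rely on periodicity, so bounded domains will require further work.

\begin{thebibliography}{99}
\bibitem{BBMS} L. Beck, M. Bul\'{\i}\v{c}ek, J. M\'alek and E. S\"uli, On the existence of integrable solutions to nonlinear elliptic systems and variational problems with linear growth, \emph{Arch. Ration. Mech. Anal.} 225 (2017), 717--769.
\bibitem{BMS} M. Bul\'{\i}\v{c}ek, J. M\'alek and E. S\"uli, Analysis and approximation of a strain-limiting nonlinear elastic model, \emph{Math. Mech. Solids} 20 (2015), 92--118.
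\bibitem{BPSS1} M. Bul\'{\i}\v{c}ek, V. Patel, Y. \c{S}eng\"ul and E. S\"uli, Existence of large-data global weak solutions to a model of a strain-limiting viscoelastic body, arXiv:2011.07490.
\bibitem{BPSS2} M. Bul\'{\i}\v{c}ek, V. Patel, Y. \c{S}eng\"ul and E. S\"uli, Existence and uniqueness of global weak solutions to strain-limiting viscoelasticity with Dirichlet boundary data, arXiv:2011.11683.
\bibitem{Car} M. M. Carroll, Plane elastic standing waves of finite amplitude, \emph{J. Elasticity} 7 (1977), 411--424.
\bibitem{CZZ} A. Cheskidov, Z. Zeng and D. Zhang, Admissible solutions of the Euler equations, arXiv:2610.22491.
\bibitem{Daf} C. M. Dafermos, The second law of thermodynamics and stability, \emph{Arch. Ration. Mech. Anal.} 70 (1979), 167--179.
\bibitem{DS} S. Daneri and L. Sz\'ekelyhidi Jr., Non-uniqueness and h-principle for H\"older-continuous weak solutions of the Euler equations, \emph{Arch. Ration. Mech. Anal.} 224 (2017), 471--514.
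\bibitem{DLS} C. De Lellis and L. Sz\'ekelyhidi Jr., The Euler equations as a differential inclusion, \emph{Ann. of Math.} 170 (2009), 1417--1436.
\bibitem{DEP} L. De Pascale, L. C. Evans and A. Pratelli, Integral estimates for transport densities, \emph{Bull. London Math. Soc.} 36 (2004), 383--395.
\bibitem{DW} J. Demmel and E. Wiedemann, Global existence of admissible weak solutions for the incompressible Euler equations, arXiv:2612.15427.
\bibitem{DST} S. Demoulini, D. Stuart and A. Tzavaras, Weak-strong uniqueness of dissipative measure-valued solutions for polyconvex elastodynamics, \emph{Arch. Ration. Mech. Anal.} 205 (2012), 927--961.
\bibitem{DiP} R. J. DiPerna, Convergence of approximate solutions to conservation laws, \emph{Arch. Ration. Mech. Anal.} 82 (1983), 27--70.
\bibitem{KK} S. Kim and Y. Koh, Weak solutions for one-dimensional non-convex elastodynamics, arXiv:1512.08428.
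\bibitem{Lax} P. D. Lax, Development of singularities of solutions of nonlinear hyperbolic partial differential equations, \emph{J. Math. Phys.} 5 (1964), 611--613.
\bibitem{LY} T.-T. Li and W.-C. Yu, \emph{Boundary Value Problems for Quasilinear Hyperbolic Systems}, Duke University Mathematics Series V, 1985.
\bibitem{LP} A. Lorent and G. Peng, Convex integration solutions to the $p$-system with one entropy, arXiv:2612.47080.
\bibitem{MQ} S. Mao and P. Qu, The null condition in elastodynamics leads to non-uniqueness, arXiv:2502.07521.
\bibitem{MS} S. Modena and L. Sz\'ekelyhidi Jr., Non-uniqueness for the transport equation with Sobolev vector fields, \emph{Ann. PDE} 4 (2018), article 18.
\bibitem{Mor} J. J. Moreau, Unilateral contact and dry friction in finite freedom dynamics, in \emph{Nonsmooth Mechanics and Applications}, CISM Courses and Lectures 302, Springer, 1988, 1--82.
\bibitem{Raj} K. R. Rajagopal, On implicit constitutive theories, \emph{Appl. Math.} 48 (2003), 279--319.
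\bibitem{RS} K. R. Rajagopal and G. Saccomandi, Circularly polarized wave propagation in a class of bodies defined by a new class of implicit constitutive relations, \emph{Z. Angew. Math. Phys.} 65 (2014), 1003--1010.
\bibitem{Wie} E. Wiedemann, Existence of weak solutions for the incompressible Euler equations, \emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire} 28 (2011), 727--730.
\end{thebibliography}

\end{document}
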